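\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}

\newcommand{\dist}{\texttt{dist}}
\newcommand{\opt}{\texttt{opt}}
\newcommand{\Oish}{\widetilde{O}}
\newcommand{\local}{\textsf{LOCAL}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Locality of Sparse Additive Spanners and Distance Preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $+\beta$ additive spanner of an $n$-vertex graph is a subgraph in which no distance grows by more than $\beta$, and a distance preserver is a subgraph in which prescribed distances do not grow at all. Unlike multiplicative spanners, these objects cannot be computed quickly in the distributed \local{} model: [Pettie, PODC 2008] showed that $\Omega(\sqrt n)$ rounds are needed to reach linear size and constant error. This leaves a polynomial gap to the trivial bound of $O(n)$ rounds.

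We show that the correct exponent is $3/4$. In $O(n^{3/4}\log n)$ rounds one can compute a $+2\beta$ spanner whose size is within a constant factor of the sparsest $+\beta$ spanner of the input. For any constant approximation factor and large enough constant $\beta$, this task requires $\Omega(n^{3/4})$ rounds, even if $2\beta$ is replaced by any larger constant. For linear-size distance preservers of $p\le\sqrt n$ pairs, the round complexity is $\Theta(n^{3/4}+p\sqrt n)$, and the upper bound is deterministic.
\end{abstract}

\section{Introduction}
Many distributed algorithms begin by replacing the network with a sparse subgraph that has nearly the same distances. A basic question about this step is how far a vertex must look before it can decide which of its edges to discard. This radius is the round complexity in the \local{} model \cite{Linial92}.

For multiplicative error the radius is small. Spanners of stretch $2k-1$ and size $O(kn^{1+1/k})$ can be built in $k$ rounds \cite{DGPV08}, and the sparsest spanner of a given constant stretch can be approximated arbitrarily well in polylogarithmically many rounds \cite{CD18}. We study the two stricter guarantees below.

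\begin{definition}
Let $H$ be a spanning subgraph of $G=(V,E)$. It is a \emph{$+\beta$ spanner} if $\dist_H(s,t)\le\dist_G(s,t)+\beta$ for all $s,t\in V$. It is a \emph{distance preserver} of a set $P$ of vertex pairs if $\dist_H(s,t)=\dist_G(s,t)$ for all $\{s,t\}\in P$. We write $\opt_\beta(G)$ for the least number of edges in a $+\beta$ spanner of $G$.
\end{definition}

Every unweighted graph has a $+6$ spanner with $O(n^{4/3})$ edges \cite{BKMP10}, and a spanner with $O(n)$ edges and error $+O(n^{0.403})$ \cite{TZ23}. Any $p\le\sqrt n$ pairs have a distance preserver with $O(n)$ edges, even in weighted graphs \cite{CE06}. The known distributed constructions of additive spanners with constant error \cite{CKPY16,CPR18} are designed for limited bandwidth. Their running times include the diameter, which may be $\Theta(n)$.

Some polynomial number of rounds is necessary \cite{DGPV08,Pettie10}. In particular, Pettie \cite{Pettie10} proved that computing a $+\beta$ spanner with $kn$ edges takes $\Omega(\sqrt{n/(k\beta)})$ rounds, and his argument applies to distance preservers as well. For linear size this places the complexity between $\sqrt n$ and $n$. To our knowledge neither end had been improved. We close the gap up to a logarithmic factor for spanners, and up to a constant factor for preservers. All graphs are connected and undirected, and they are unweighted unless we say otherwise.

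\begin{theorem}\label{thm:spanner}
For every integer $0\le\beta\le n^{3/4}$, there is a randomized \local{} algorithm that runs in $O(n^{3/4}\log n)$ rounds and outputs a $+2\beta$ spanner with $O(\opt_\beta(G))$ edges in expectation.

Conversely, for every constant $k$, every sufficiently large constant $\beta$, and every constant $\beta'$, an algorithm that outputs a $+\beta'$ spanner with at most $k\cdot\opt_\beta(G)$ edges with probability at least $2/3$ needs $\Omega(n^{3/4})$ rounds.
\end{theorem}

\begin{theorem}\label{thm:preserver}
Let $1\le p\le\sqrt n$. There is a deterministic \local{} algorithm that runs in $O(n^{3/4}+p\sqrt n)$ rounds and outputs a distance preserver with $O(n)$ edges for any set of at most $p$ pairs, in any graph with positive edge weights.

Conversely, any algorithm that outputs such a preserver with $O(n)$ edges with probability at least $2/3$ needs $\Omega(n^{3/4}+p\sqrt n)$ rounds, even on unweighted graphs.
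\end{theorem}

The guarantee in Theorem~\ref{thm:spanner} is relative to the input graph. Thus every existential bound for additive spanners, including future ones, can be attained in $\Oish(n^{3/4})$ rounds at the price of doubling the error. In the other direction, we raise Pettie's bound for linear-size $+\beta$ spanners from $(n/\beta)^{1/2}$ to $(n/\beta)^{3/4}$ for every $\beta\ge1$ (Theorem~\ref{thm:lower}). We do not determine the round complexity when the size allowed is polynomially superlinear, or when the error is polynomial.

\section{Technical Overview}
A vertex that sees to radius $R$ can reason about demands with an endpoint nearby. It knows nothing about shortest paths that begin and end beyond its view, and their errors accumulate. We therefore treat the two kinds of path separately:
\begin{itemize}
\item For pairs at distance at most $R$, we partition the graph at random and let each part compute an optimal solution. This is a standard method for distance-bounded problems \cite{DN17,CD18}.
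\item For longer paths, we keep every edge that could lie on a shortest path crossing its own radius-$R$ ball. We call these edges the \emph{skeleton}. Rules of this kind are used in route planning \cite{Gutman04,SS05}.
\end{itemize}
A long path then suffers error only in its first and last $R$ edges. The main point of the upper bound is that the skeleton has $O(n)$ edges once $R\ge n^{3/4}$. The exponent comes from the following fact, which Bodwin and Vassilevska Williams \cite{BV21} used to handle the small clusters in their spanner construction.

\begin{observation}
Suppose a ball of radius $2\rho$ has $N\le\rho^{4/3}$ vertices. Then $O(N)$ of the edges inside it suffice for all shortest paths that pass through the concentric ball of radius $\rho$ and have both ends outside the larger ball.
\end{observation}
\begin{proof}[Proof sketch]
One of the spheres of radius $\rho+1,\dots,2\rho$ has at most $N/\rho\le N^{1/4}$ vertices. Each of the paths enters and leaves through this sphere, which gives at most $\sqrt N$ pairs to connect. By \cite{CE06}, they have a preserver with $O(N)$ edges.
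\end{proof}

At radius $n^{3/4}$ every ball is small in this sense. It remains to cover the graph by such balls with low overlap. The cover is used only in the analysis, so the skeleton rule needs no coordination.

The lower bound follows Pettie's plan of chaining dense gadgets together by long paths, so that no gadget can tell which of its routes is in use. His gadget is a biclique. It has $\sqrt n$ entrances, which leaves room for paths of length $\sqrt n$. Ours has only $O(n^{1/4})$ entrances, which leaves room for paths of length $n^{3/4}$. Graphs that are hard for subset preservers at this threshold go back to \cite{CE06}, and they serve as inner graphs in \cite{BHVWX24}. We give a self-contained variant with two further features. It has a linear-size spanner with constant error, and it allows unequal numbers of entrances and exits.

\section{Preliminaries}
In the \local{} model, vertices have distinct identifiers and know $n$ and the other parameters of the problem. Each endpoint of a demand pair knows the identifier of its partner. After $\tau$ rounds, the output of a vertex is an arbitrary function of the identifiers, inputs, random bits and incident edges of the vertices within $\tau$ hops. An edge belongs to the output if one of its endpoints selects it. We let $B(v,r)$ be the set of vertices within $r$ \emph{hops} of $v$, also in weighted graphs.

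Order the edges by the identifiers of their endpoints. Between two paths of equal length, prefer the one that avoids the largest edge of their symmetric difference. The best path between two vertices of a subgraph $K$ is called \emph{canonical in $K$}. This rule amounts to an infinitesimal perturbation of the weights. Hence subpaths of canonical paths are canonical, and a canonical path of $K$ that lies in a subgraph $K'\subseteq K$ is canonical in $K'$. Also, two canonical paths of $K$ intersect in a common, possibly empty, subpath. The following bound therefore applies to them.

\begin{lemma}[\cite{CE06}]\label{lem:ce}
Consider $q$ simple paths in an $N$-vertex undirected graph, any two of which intersect in a common, possibly empty, subpath. Their union has $O(N+q\sqrt N)$ edges.
\end{lemma}

We also need a variant of the clustering of \cite{BV21} in which clusters of small radius have small volume. For vertex weights $\mu$ we write $\mu(X)=\sum_{v\in X}\mu(v)$.

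\begin{lemma}\label{lem:cluster}
Let $\mu(v)\ge1$ for all $v$, let $\mu(V)\le3n$, and let $R\ge56\sqrt n$. There are vertices $v_i$ and integers $2\le\rho_i\le R/16$ such that, with $\mu_i=\mu(B(v_i,2\rho_i))$:
\begin{itemize}
\item (Coverage) The balls $B(v_i,\rho_i)$ cover $V$.
\item (Low Overlap) $\sum_i\mu_i\le48n$.
\item (Small Volume) $\mu_i\le3n(64\rho_i/R)^2$ for each $i$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $J$ be the largest integer with $4^J\le R/8$. Then $16^J>(R/32)^2>3n$. For each $v$, let $j(v)$ be the largest $j\in\{1,\dots,J\}$ with
\[
\mu(B(v,4^j))\le16\,\mu(B(v,4^{j-1})).
\]
Such a $j$ exists, since otherwise $\mu(B(v,4^J))>16^J>3n$. By maximality, $\mu(B(v,4^{j(v)}))\le3n\cdot16^{j(v)-J}$.

Put $a(v)=4^{j(v)-1}$. Scan the balls $B(v,a(v))$ in order of nonincreasing radius, and select each one that is disjoint from those selected before. Let the $v_i$ be the selected centers, and let $\rho_i=2a(v_i)$. The ball of any vertex meets a selected ball of at least the same radius, which gives coverage. The selected balls are disjoint and $\mu_i\le16\mu(B(v_i,a(v_i)))$, which gives low overlap. Finally, $\mu_i\le3n(2\rho_i/4^J)^2\le3n(64\rho_i/R)^2$.
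\end{proof}

\section{Construction}
Both algorithms are shown in Figure~\ref{fig:alg}. We analyze the skeleton first. Let $P$ be a set of $p\ge0$ demand pairs, let $T$ be the set of their endpoints, and let $u_e$ be the endpoint of edge $e$ with the smaller identifier.

\begin{lemma}\label{lem:skeleton}
Let $G$ have positive edge weights, and let $R\ge56\sqrt n$ be an integer. In $O(R)$ rounds one can deterministically compute a subgraph $H$ with
\[
O\!\left(n+\frac{n^{5/2}}{R^2}+\frac{|T|\,n^{3/2}}{R}+p\sqrt n\right)
\]
edges and the following property. An edge $e$ of the canonical $s\leadsto t$ path of $G$ belongs to $H$ whenever $\{s,t\}\in P$, and also whenever both $s$ and $t$ are at least $R$ hops from $u_e$.
\end{lemma}

\begin{proof}
\leavevmode
\paragraph{Construction of $H$.} For an edge $e$, let $K_e=G[B(u_e,R)]$, and call the vertices exactly $R$ hops from $u_e$ the \emph{exits} of $e$. A \emph{witness} for $e$ is a canonical path of $K_e$ that contains $e$ and joins two exits, or an exit and a vertex of $T$, or the two vertices of a pair in $P$. Vertex $u_e$ selects $e$ if it has a witness. This takes $O(R)$ rounds.

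\paragraph{Correctness of $H$.} Let $e$ lie on the canonical $s\leadsto t$ path $\pi$. Starting at $u_e$, walk along $\pi$ in both directions, stopping at the first exit of $e$ or at the end of $\pi$. The resulting subpath contains $e$ and lies in $K_e$, so it is canonical in $K_e$. If $\{s,t\}\in P$, it is a witness of one of the three types. If $s$ and $t$ are at least $R$ hops from $u_e$, both walks stop at exits, and it is again a witness.

\paragraph{Bounding the size of $H$.} Give every vertex weight $1$. Add $n/|T|$ to each vertex of $T$, and for each pair in $P$ add $n/(2p)$ to both of its vertices. The resulting weights satisfy $\mu(V)\le3n$, so Lemma~\ref{lem:cluster} applies.

Fix a cluster $i$. Choose $r_i\in\{\rho_i+1,\dots,2\rho_i\}$ so that the set $S_i$ of vertices exactly $r_i$ hops from $v_i$ has size at most $\mu_i/\rho_i$. The small volume property gives $\rho_i=\Omega(R\sqrt{\mu_i/n})$, and hence
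\[
|S_i|=O(\sqrt{\mu_i n}/R).
\]
Let $D_i=G[B(v_i,r_i)]$. By the choice of $\mu$, this graph contains at most $\mu_i$ vertices, at most $|T|\mu_i/n$ vertices of $T$, and at most $p\mu_i/n$ pairs of $P$.

\begin{proposition}\label{prop:charge}
If $e\in H$ and $u_e\in B(v_i,\rho_i)$, then $e$ lies on a canonical path of $D_i$ that joins two vertices of $S_i$, or a vertex of $S_i$ and a vertex of $T$, or the two vertices of a pair in $P$.
\end{proposition}
\begin{proof}
Every vertex of $D_i$ is within $3\rho_i<R$ hops of $u_e$. Thus $D_i\subseteq K_e$, and $D_i$ contains no exit of $e$. Starting at $u_e\notin S_i$, walk in both directions along a witness for $e$, stopping at the first vertex of $S_i$ or at the end of the witness. This subpath contains $e$ and lies in $D_i$, so it is canonical in $D_i$. An end of the witness that lies in $D_i$ is not an exit, so it belongs to $T$. If both ends of the witness lie in $D_i$, they form a pair of $P$.
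\end{proof}

Proposition~\ref{prop:charge} involves at most $q_i=|S_i|^2+|S_i||T|\mu_i/n+p\mu_i/n$ paths. By Lemma~\ref{lem:ce} and $\mu_i\le3n$, the number of edges on them is
\[
O(\mu_i+q_i\sqrt{\mu_i})
=\mu_i\cdot O\!\left(1+\frac{n^{3/2}}{R^2}+\frac{|T|\sqrt n}{R}+\frac{p}{\sqrt n}\right).
\]
By coverage, every edge of $H$ is counted for some $i$. Summing over $i$ and using low overlap proves Lemma~\ref{lem:skeleton}.
\end{proof}

Taking $R=\lceil56(n^{3/4}+p\sqrt n)\rceil$ proves the upper bound of Theorem~\ref{thm:preserver}, because $|T|\le2p$ and $p\le\sqrt n$. The lemma also shows that all distances among $n^{1/4}$ terminals can be preserved with $O(n)$ edges in $O(n^{3/4})$ rounds.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
\textbf{Procedure} \texttt{Skeleton}$(R,P)$:

Keep edge $e$ if it lies on a canonical path of $G[B(u_e,R)]$ joining two exits of $e$, an exit and a demand endpoint, or the two vertices of a demand pair.

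\medskip
\textbf{Procedure} \texttt{Spanner}$(R,\beta)$:
\begin{enumerate}
\item Keep the edges of \texttt{Skeleton}$(R,\emptyset)$.
\item Each vertex $u$ draws an exponential variable $\delta_u$ of mean $R$, capped at $3R\ln n$.
\item Each vertex $v$ joins the part $C_u$ for which $\delta_u-\dist_G(u,v)$ is largest, with ties broken by identifiers.
\item Each $u$ computes a smallest edge set $F_u$ such that $\dist_{F_u}(x,y)\le\dist_G(x,y)+\beta$ for all $x\in C_u$ and $y\in B(x,R)$. Keep these edges.
\end{enumerate}
\end{minipage}}
\caption{The procedures for distance preservers and additive spanners.}
\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:spanner}
Let $R\ge\max\{\beta,56\sqrt n\}$ be an integer. In $O(R\log n)$ rounds one can compute a $+2\beta$ spanner $H$ whose expected number of edges is $O(\opt_\beta(G)+n^{5/2}/R^2)$.
\end{lemma}

\begin{proof}
\leavevmode
\paragraph{Construction of $H$.} Run \texttt{Spanner}$(R,\beta)$. Steps 2 and 3 are the random partition of Miller, Peng and Xu \cite{MPX13}. If $v\in C_u$, then $\delta_u-\dist_G(u,v)\ge\delta_v\ge0$, so $v$ is within $3R\ln n$ hops of $u$. Every path relevant to $F_u$ starts in $C_u$ and has length at most $R+\beta\le2R$. Therefore $u$ can compute $F_u$ and notify the endpoints of its edges in $O(R\log n)$ rounds.

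\paragraph{Bounding the error of $H$.} Step 4 gives error at most $\beta$ to every pair at distance at most $R$. A shortest path of length at most $2R$ splits into two such pairs. For any other pair $s,t$, let $x$ and $y$ be the vertices of the canonical $s\leadsto t$ path at distance $R$ from $s$ and from $t$, respectively. By Lemma~\ref{lem:skeleton}, the skeleton contains the whole subpath from $x$ to $y$. Hence
\[
\dist_H(s,t)\le(R+\beta)+\dist_G(x,y)+(R+\beta)=\dist_G(s,t)+2\beta.
\]

\paragraph{Bounding the size of $H$.} The skeleton has $O(n+n^{5/2}/R^2)$ edges, and $\opt_\beta(G)\ge n-1$. With probability at most $n^{-2}$ some variable is capped, and this event contributes at most $1$ to the expected size. We may therefore bound the sets $F_u$ using uncapped variables. We use the following fact from \cite{MPVX15}, and include its short proof.

\begin{proposition}\label{prop:overlap}
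For each vertex $z$, the expected number of parts meeting $B(z,2R)$ is at most $\exp(4)$.
\end{proposition}
\begin{proof}
Let $X_u=\delta_u-\dist_G(u,z)$ and $M_u=\max_{u'\ne u}X_{u'}$. If $C_u$ meets $B(z,2R)$, the triangle inequality gives $X_u\ge M_u-4R$. For every real $a$ we have $\Pr[\delta_u\ge a-4R]\le\exp(4)\Pr[\delta_u\ge a]$. Conditioning on the other variables, we get
\[
\Pr[X_u\ge M_u-4R]\le\exp(4)\Pr[X_u\ge M_u].
\]
The maximum is almost surely unique, so the probabilities on the right sum to $1$ over all $u$.
\end{proof}

Let $H^*$ be a sparsest $+\beta$ spanner. The edges of $H^*$ with both endpoints within $2R$ hops of $C_u$ form a valid choice for $F_u$. By Proposition~\ref{prop:overlap}, each edge of $H^*$ is counted for $O(1)$ parts in expectation. So $\sum_u|F_u|$ has expectation $O(\opt_\beta(G))$, which proves Lemma~\ref{lem:spanner}.
\end{proof}

Taking $R=\lceil56n^{3/4}\rceil$ proves the upper bound of Theorem~\ref{thm:spanner}. With \cite{TZ23}, it yields a spanner of expected size $O(n)$ and error $+O(n^{0.403})$ in $O(n^{3/4}\log n)$ rounds. Denser spanners can be computed faster. For example, \cite{BKMP10} and $R=\Theta(n^{7/12})$ give a $+12$ spanner of expected size $O(n^{4/3})$ in $O(n^{7/12}\log n)$ rounds.

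\section{Lower Bound}
Both lower bounds use the same gadget. In its applications $d$ is a large multiple of the allowed density.

\begin{lemma}\label{lem:gadget}
Let $d\ge2$ and $m_1,m_2\ge1$ be integers, and put $A=m_1m_2$, $L=dA$ and $\lambda=Am_1$. There is a connected graph $\Gamma$ on $N\le567d^6A^2$ vertices, with an induced subgraph called its \emph{core}, that has the following properties.
\begin{itemize}
\item (Terminals) Outside the core there are at most $81d^6$ disjoint groups of terminals, each with $m_1$ sources and $m_2$ sinks. Every sink has a \emph{tail}, which is a pendant path of length $\lambda$. If $m_1=m_2$, so does every source.
\item (Routes) Each source and each sink of the same group are joined by a unique shortest path, called a \emph{route}. Every route has exactly $L$ core edges, and no two routes share a core edge. The total number $M$ of these \emph{critical} edges is at least $9d^7A^2$.
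\item (Sparse Spanner) $\Gamma$ has a $+5d^4$ spanner with at most $9N$ edges.
\end{itemize}
\end{lemma}

\begin{proof}
\leavevmode
\paragraph{Construction of $\Gamma$.} For $a\in\{1,\dots,d\}$ define
\[
v_a=(a,\,2d^2-a^2),\qquad w_a=(1,-2a),\qquad\phi_a(x,y)=2ax+y.
\]
Let $D=3d^3A$ and $Q=3D$. The core is the Cayley graph of $\Z_Q^2$ with generators $\pm v_1,\dots,\pm v_d$, $\pm(1,0)$ and $\pm(0,1)$. We call the last four \emph{unit steps}. Note that
\[
\phi_a(w_a)=0\qquad\text{and}\qquad\phi_a(v_b)=2d^2+a^2-(a-b)^2>0.
\]
Unit steps change $\phi_a$ by at most $2d$. So $v_a$ is the unique generator that maximizes $\phi_a$.

Fix $a$. The vectors $w_a$ and $v_a$ are linearly independent. By cutting each coset of the lattice they generate into blocks, we can partition $\Z^2$ into \emph{patches}
\[
\{z+iw_a+jv_a:\ 0\le i<A,\ 0\le j<L\}.
\]
Even with the points $j=L$ included, a patch has $\ell_\infty$-diameter at most $2dA+2d^2L\le D$. Keep the patches that meet $[0,D)^2$. They lie in $[-D,2D)^2$, so they remain disjoint modulo $Q$. A kept patch defines $A$ \emph{lines} in the core. Line $i$ starts at $z+iw_a$ and takes $L$ steps along $v_a$. Doing this for every $a$ gives a family of edge-disjoint lines.

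For each kept patch, create a group of $m_1$ sources and $m_2$ sinks, and fix a bijection between its lines and its source--sink pairs. Join the start of each line to its source, and the end of each line to its sink, by new paths of length $2A$. We call these paths \emph{legs}. Finally, attach the tails.

\paragraph{Bounding the size of $\Gamma$.} For each $a$, the kept patches cover between $D^2$ and $Q^2$ points. The total number $M$ of line edges therefore satisfies
\[
9d^7A^2=dD^2\le M\le dQ^2.
\]
The number of groups is $M/(AL)\le81d^6$. The legs have $4AM/L\le4Q^2$ edges in total. The tails have at most $2A^2$ edges per group, and so at most $2Q^2$ in total. There are no more vertices outside the core than edges outside it. Hence $Q^2\le N\le7Q^2=567d^6A^2$.

\paragraph{Shortest paths in $\Gamma$.} We first check that legs create no shortcuts.

\begin{proposition}\label{prop:convex}
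Every shortest path between two core vertices stays in the core.
\end{proposition}
\begin{proof}
A simple path that leaves the core and returns must traverse two legs of one terminal, at cost $4A$. The two core ends of these legs differ by $iw_a$ for some $a$ and some $|i|<A$. Each $w_a$ is a sum of three generators: $w_1=(1,0)-2(0,1)$, and $w_a=v_a-v_{a-1}-(0,1)$ for $a\ge2$. The two ends are thus at distance less than $3A$ in the core.
\end{proof}

\begin{proposition}\label{prop:unique}
The unique shortest path between a source and a sink of the same group consists of their line and its two legs.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:convex}, a shortest path consists of a leg, a core path from some $z+iw_a$ to some $z+i'w_a+Lv_a$, and another leg. Comparing with the line, the core path has at most $L$ steps. The sum of its steps, taken in $\Z^2$, has $\ell_\infty$-norm at most $2d^2L\le D$. It is congruent modulo $Q=3D$ to $(i'-i)w_a+Lv_a$, which also has norm at most $D$. So these two vectors are equal.

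Applying $\phi_a$, the values of the steps sum to $L\phi_a(v_a)$. Hence there are exactly $L$ steps, and all of them equal $v_a$. In particular $i=i'$, so the path follows a line belonging to both the given source and the given sink. There is only one such line.
\end{proof}

\paragraph{A sparse spanner of $\Gamma$.} Let $Y\subseteq\Z_Q^2$ consist of the points with both coordinates divisible by $d$. This is well defined because $d$ divides $Q$. Keep all legs, tails and unit steps. For every $y\in Y$ and every $a$, also keep the walk $y,y+v_a,\dots,y+dv_a$, which ends in $Y$. The total is at most $6Q^2+2Q^2+Q^2\le9N$ edges.

By Proposition~\ref{prop:convex}, a shortest path meets the core in at most one subpath. It therefore suffices to approximate a core path, say from $x$ to $x'$. For each of the $2d$ generators $\pm v_a$, group its occurrences on the path into blocks of $d$, leaving fewer than $d$ over. Walk from $x$ to a point of $Y$ in at most $2d$ unit steps. Then perform all the blocks, which use only kept edges. Finish at $x'$ using unit steps.

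The last stage consists of the original unit steps, at most $2d$ steps to undo the initial displacement, and at most $\|v_a\|_1\le2d^2$ steps for each leftover generator. The error is at most $4d+2d\cdot d\cdot2d^2\le5d^4$. This proves Lemma~\ref{lem:gadget}.
\end{proof}

We now chain copies of the gadget together, as in \cite{Pettie10}.

\begin{theorem}\label{thm:lower}
Let $k\ge1$ and $\beta\ge0$ be integers, possibly depending on $n$. Suppose a \local{} algorithm outputs, with probability at least $2/3$, a subgraph with at most $kn$ edges in which the distance of one designated pair grows by at most $\beta$. If $n\ge Ck^6(\beta+1)$ for a large enough absolute constant $C$, then the algorithm needs
\[
\Omega\!\left(\frac{1}{k^{9/2}}\left(\frac{n}{\beta+1}\right)^{3/4}\right)
\]
rounds. This holds even on graphs that have a $+O(k^4)$ spanner with at most $6n$ edges.
\end{theorem}

\begin{proof}
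\leavevmode
\paragraph{Construction of $G$.} Let $d=2^{14}k$ and $\kappa=2\beta+2$. Let $m\ge1$ be the largest integer with $567\kappa d^6m^4\le n/2$. By maximality, $567\kappa d^6m^4>n/32$. Take $\kappa$ copies of $\Gamma$ with $m_1=m_2=m$. Their total number of critical edges is
\[
\kappa M\ge9\kappa d^7m^4>dn/2016\ge8kn,
\]
and their tails have length $\lambda=m^3=\Omega\big((n/(\kappa d^6))^{3/4}\big)$.

Choose a uniformly random route in each copy. Call the far end of its source's tail the \emph{head} of the copy, and the far end of its sink's tail the \emph{foot}. Join the foot of each copy to the head of the next by an edge. Join a new vertex $s$ to the first head. To the last foot attach a path, ending in a vertex $t$, that brings the number of vertices to exactly $n$. The designated pair is $\{s,t\}$. All identifiers are fixed independently of the routes.

\paragraph{Bounding the optimum.} In each copy, keep the spanner of Lemma~\ref{lem:gadget} and the chosen route. Also keep all edges outside the copies. This uses at most $\kappa(9N+L)+n\le6n$ edges. The edges between copies are bridges, and the distance from head to foot is preserved exactly in every copy. So a shortest path incurs error only in the copies containing its endpoints, and we have a $+10d^4$ spanner.

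\paragraph{Bounding the success probability.} Suppose the algorithm runs for fewer than $\lambda$ rounds, and fix its random bits. No core vertex sees the far end of a tail. The set $F$ of critical edges in the output therefore does not depend on the chosen routes. If $|F|>kn$, the algorithm fails for every choice, so assume $|F|\le kn\le\kappa M/8$.

Call a route \emph{intact} if all its critical edges are in $F$. Each copy has $M/L$ routes, and the total number of intact routes is at most $|F|/L$. The expected number of chosen routes that are intact is thus at most $|F|/M\le\kappa/8$. By Markov's inequality, with probability at least $3/4$ more than $\kappa/2>\beta$ of the chosen routes are not intact. Routes are unique shortest paths, so each of these adds at least $1$ to the distance from $s$ to $t$.

Averaging over the random bits, the algorithm succeeds with probability at most $1/4$. The same bound then holds for some fixed choice of routes, a contradiction.
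\end{proof}

For the lower bound of Theorem~\ref{thm:spanner}, apply Theorem~\ref{thm:lower} with density $\lceil6k\rceil$ and error $\beta'$. The hard graphs satisfy $\opt_\beta(G)\le6n$ for every sufficiently large constant $\beta$, so an algorithm as in Theorem~\ref{thm:spanner} would output at most $6kn$ edges on them.

Theorem~\ref{thm:lower} with error $0$ also gives the term $n^{3/4}$ in Theorem~\ref{thm:preserver}. The other term comes from a single unbalanced gadget.

\begin{lemma}\label{lem:pairs}
Let $k\ge1$ be a constant integer, and let $1\le p\le\sqrt n$. An algorithm that, given at most $p$ pairs, outputs a distance preserver with at most $kn$ edges with probability at least $2/3$ needs $\Omega(p\sqrt n)$ rounds.
\end{lemma}
\begin{proof}
Let $d=2^{14}k$. If $p<81d^6$, the claim follows from Theorem~\ref{thm:lower}. Otherwise put $m_1=\lfloor p/(81d^6)\rfloor$, and let $m_2$ be the largest integer with $567d^6(m_1m_2)^2\le n/2$. Since $p^2\le n$, we have $m_2\ge1$, and by maximality $567d^6A^2>n/8$. The gadget therefore has at most $p$ sources, at least $9d^7A^2\ge8kn$ critical edges, and tails of length $\lambda=Am_1=\Omega(p\sqrt n)$.

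For each source $s$, create a new vertex $s'$ and the demand pair $\{s,s'\}$. Choose a uniformly random sink in the group of $s$, and attach $s'$ as a leaf to the far end of that sink's tail. Pad the graph to $n$ vertices with a pendant path at a fixed vertex. Identifiers and inputs do not depend on the random choices.

Fix the random bits of an algorithm that runs for fewer than $\lambda$ rounds. As before, the set $F$ of critical edges in its output does not depend on the choices. We may assume $|F|\le kn\le M/8$, so at most one eighth of the routes are intact. The algorithm succeeds only if every chosen route is intact. The route chosen by a uniformly random source is uniform among all routes, so this has probability at most $1/8$. Averaging over the random bits gives a fixed instance on which the success probability is at most $1/8$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:spanner} and~\ref{thm:preserver}. We have not optimized the factor $k^{9/2}$ in Theorem~\ref{thm:lower}, and the bound of \cite{Pettie10} remains stronger when $k$ is large.

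\end{document}
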